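\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\gs}{\slashed{g}}
\newcommand{\nt}{\nabla_{\tau}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Hk}{\mathsf{H}}
\newcommand{\Riem}{\mathrm{Riem}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Sharp Estimates for Wave Systems\\ on Asymptotically de Sitter Vacuum Spacetimes}
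\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cicortas's scattering theory for the Einstein vacuum equations near de Sitter space, in even spatial dimension $n\geq4$, rests on sharp estimates for two model systems of wave equations. We give a short, self-contained proof of these estimates, under the same hypotheses and with the same dependence of the constants. Using Hankel functions of the time-dependent Laplacian, we construct a single energy that is almost conserved in both time directions. It is equivalent to the $H^{3/2}\times H^{1/2}$ norm of the Cauchy data at finite time, and to the $H^1\times H^1$ norm of the renormalized asymptotic data at $\mathcal{I}^-$. The solution is never split into dyadic pieces or into frequency regimes.
\end{abstract}

\section{Introduction}

This paper concerns linear systems of wave equations near the conformal boundary of an asymptotically de Sitter spacetime. The basic example is the equation $\square_g\phi=0$ in $n+1$ dimensions, with $n$ even, commuted $n/2$ times with a suitable time derivative. The top order unknown then diverges logarithmically at the boundary.

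Cicortas \cite{Csys} proved estimates without loss of derivatives between the asymptotic data and the Cauchy data of such systems. Our purpose is to give a simpler proof of both main theorems of \cite{Csys}. We first recall the setting and state them as Theorems~\ref{thm1} and~\ref{thm2}, and then compare our argument with earlier ones.

\paragraph{Asymptotically de Sitter vacuum solutions.} Let $n\geq4$ be even. The backgrounds are solutions of $\mathrm{Ric}(g)=ng$ on $\mathcal{M}=(0,1]\times S^n$ of the form
\[g=-\frac{d\tau^2}{\tau^2}+\frac{1}{4\tau^2}\gs(\tau),\]
where $\gs(\tau)$ is a Riemannian metric on $S_\tau=\{\tau\}\times S^n$. De Sitter space corresponds to $\gs_{dS}=(\frac12+2\tau^2)^2\gs_{S^n}$. Smooth scattering data at $\mathcal{I}^-=\{\tau=0\}$ determine such a solution near $\mathcal{I}^-$, with a Fefferman--Graham expansion $\gs=\gs_0+\tau^2\gs_1+\ldots$ whose first logarithmic term has order $\tau^n\log\tau$; see \cite{FG,RSR,Hintz}.

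\paragraph{Assumptions on the background.} Set $\chi=\frac{1}{2\tau}\partial_\tau\gs$. We view horizontal tensors, that is, tensors tangent to the spheres $S_\tau$, as $\tau$-dependent tensors on $S^n$. The connection $\nabla$, the Laplacian $\Delta$ and all norms on $S_\tau$ are those of $\gs(\tau)$. Writing $*$ for a linear combination of contractions, the metric-compatible time derivative has the form $\nt w=\partial_\tau w+\tau\chi*w$.

As in \cite{Csys}, the background arises from smooth scattering data and obeys
\begin{equation}\label{background}
\sup_{0<\tau\leq1}\|\gs-\gs_{dS}\|_{C^N}\leq\epsilon,\qquad
\sup_{0<\tau\leq1}\big(\|\chi\|_{H^N}+\|\nt\chi\|_{H^N}\big)\leq C_0.
\end{equation}
Here $\epsilon$ is small, $N$ is large in terms of $n$, and the $C^N$ norm refers to a fixed atlas. Because of the expansion at $\mathcal{I}^-$, the tensor $\chi$ is also bounded in every $C^k(S^n)$ as $\tau\to0$. This last fact serves only to identify limits and does not enter any constant.

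\paragraph{The model systems.} In the next definition, $\psi\nabla^{m+1}\Phi_j$ stands for a sum of terms $\psi*\nabla^{m+1}\Phi_j$ with $\psi\in\{1,\gs,\chi,\tau^2\chi\}$.

\begin{definition}[{\cite[Definition~1.1]{Csys}}]\label{def:systems}
Let $\Phi_0,\ldots,\Phi_I$ be smooth real horizontal tensors on $\mathcal{M}$. Suppose that, in $C^\infty(S^n)$ as $\tau\to0$ and for $1\leq i\leq I$,
\begin{align*}
\Phi_0&=2\Ob\log\tau+h+O(\tau^2|\log\tau|^2),&\nt\Phi_0&=2\Ob/\tau+O(\tau|\log\tau|^2),\\
\Phi_i&=\Phi_i^0+O(\tau^2|\log\tau|^2),&\nt\Phi_i&=O(\tau|\log\tau|^2).
\end{align*}
These tensors solve the \textbf{first} ($\sigma=1$) or the \textbf{second} ($\sigma=2$) \textbf{model system} if, for $0\leq m\leq M$ and $1\leq i\leq I$,
\begin{align}
\Big(\nt^2+\frac1\tau\nt-4\Delta\Big)\nabla^m\Phi_0&=\sum_{j=0}^I\psi\nabla^{m+1}\Phi_j+F_m^0,\label{eq0}\\
\Big(\nt^2+\frac{(-1)^{\sigma-1}}\tau\nt-4\Delta\Big)\nabla^m\Phi_i&=\sum_{j=\sigma-1}^I\psi\nabla^{m+1}\Phi_j+F_m^i,\label{eqi}
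\end{align}
with $F_m^0,F_m^i\in L^1_\tau([0,1])C^\infty(S^n)$. We call $\Phi_0$ the singular quantity and $\Phi_1,\ldots,\Phi_I$ the regular quantities.
\end{definition}

\paragraph{The main results.} The sharp estimates involve the renormalized tensor
\[\hh=h-2(\log\nabla)\Ob.\]
The operator $\log\nabla$ and the fractional Sobolev norms are those of \cite{Csys}, and are recalled in Section~\ref{sec:sobolev}. The first theorem propagates bounds away from $\mathcal{I}^-$.

\begin{theorem}[First model system]\label{thm1}
Let $M>N$, assume $\|\Riem(\gs_0)\|_{H^M}\leq C_1$, and let $\Phi_0,\ldots,\Phi_I$ solve the first model system. Set
\begin{align*}
\mathcal{E}_I(\tau)&=\tau^2\|\nt\nabla^M\Phi_0\|_{H^{1/2}}^2+\tau^2\|\nabla^M\Phi_0\|_{H^{3/2}}^2\\
&\quad+\sum_{i=1}^I\Big(\tau\|\nt\nabla^M\Phi_i\|_{H^{1/2}}^2+\tau\|\nabla^{M+1}\Phi_i\|_{H^{1/2}}^2+\|\Phi_i\|_{H^{M+1}}^2\Big),\\
\mathcal{D}_I&=\|\Ob\|_{H^{M+1}}^2+\|\hh\|_{H^{M+1}}^2+\sum_{i=1}^I\|\Phi_i^0\|_{H^{M+1}}^2,\\
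\mathcal{F}_I(\tau)&=\sum_{i=0}^I\int_0^\tau\Big(\sum_{m=0}^M\|F_m^i\|_{L^2}^2+\tau'\|F_M^i\|_{H^{1/2}}^2\Big)d\tau'.
\end{align*}
There is a constant $C_I=C_I(M,C_0,C_1)$ such that, for $0<\tau\leq1$,
\begin{align}
\mathcal{E}_I(\tau)&\leq C_I\big(\mathcal{D}_I+\mathcal{F}_I(\tau)\big),\label{I-main}\\
\|\Phi_0\|_{H^{M+1}}^2&\leq C_I\big(\mathcal{D}_I+\mathcal{F}_I(\tau)+|\log\tau|^2\|\Ob\|_{H^{M+1}}^2\big).\label{I-log}
\end{align}
\end{theorem}

The second theorem propagates bounds from $\tau=1$ down to $\mathcal{I}^-$.

\begin{theorem}[Second model system]\label{thm2}
Let $M>N$, assume $\|\chi\|_{H^{M+1}(S_1)}\leq C_2$, and let $\Phi_0,\ldots,\Phi_I$ solve the second model system. Set $\mathcal{E}_{II}=\mathcal{E}_{II}^{\mathrm{sing}}+\mathcal{E}_{II}^{\mathrm{reg}}$, where
\begin{align*}
\mathcal{E}_{II}^{\mathrm{sing}}(\tau)&=\tau\|\Phi_0\|_{H^{M+1/2}}^2+\tau^2\|\Phi_0\|_{H^{M+3/2}}^2+\tau^2\|\nt\nabla^M\Phi_0\|_{H^{1/2}}^2\\
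&\quad+\sum_{m=0}^{M-1}\tau^2\|\nt\nabla^m\Phi_0\|_{L^2}^2+\int_\tau^1\tau'\|\Phi_0\|_{H^{M+1}}^2d\tau',\\
\mathcal{E}_{II}^{\mathrm{reg}}(\tau)&=\sum_{i=1}^I\|\Phi_i\|_{H^{M+3/2}}^2+\sum_{i=1}^I\sum_{m=0}^M\Big(\|\nt\nabla^m\Phi_i\|_{H^{1/2}}^2+\int_\tau^1\|\nt\nabla^m\Phi_i\|_{H^{1/2}}^2\frac{d\tau'}{\tau'}\Big),
\end{align*}
and set
\[\mathcal{D}_{II}=\sum_{i=0}^I\Big(\|\Phi_i\|_{H^{M+3/2}(S_1)}^2+\|\nt\Phi_i\|_{H^{M+1/2}(S_1)}^2\Big),\qquad
\mathcal{F}_{II}(\tau)=\sum_{i=0}^I\sum_{m=0}^M\int_\tau^1\tau'\|F_m^i\|_{H^{1/2}}^2d\tau'.\]
There is a constant $C_{II}=C_{II}(M,C_0,C_2)$ such that, for $0<\tau\leq1$,
\begin{align}
\mathcal{E}_{II}(\tau)&\leq C_{II}\big(\mathcal{D}_{II}+\mathcal{F}_{II}(\tau)\big),\label{II-main}\\
\|\Ob\|_{H^{M+1}}^2+\sum_{i=1}^I\|\Phi_i^0\|_{H^{M+1}}^2&\leq C_{II}\big(\mathcal{D}_{II}+\mathcal{F}_{II}(0)\big),\label{II-O}\\
\|\hh\|_{H^{M+1}}^2&\leq C\big(C_{II},\|\Riem(\gs_0)\|_{H^M}\big)\big(\mathcal{D}_{II}+\mathcal{F}_{II}(0)\big).\label{II-h}
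\end{align}
\end{theorem}

\begin{remark}
These are Theorems~1.1 and~1.2 of \cite{Csys}, except that \eqref{II-h} appears there with an additional term $\|h\|_{L^2}^2$ on the right. Our proof also gives the weight $\tau$ in place of $\tau^2$ in front of $\|\nabla^M\Phi_0\|_{H^{3/2}}^2$ and $\|\Phi_0\|_{H^{M+3/2}}^2$.
\end{remark}

\paragraph{Relation to earlier work.} Vasy \cite{Vasy} developed the scattering theory of linear waves on asymptotically de Sitter spaces, and Ringstr\"om \cite{Ringstrom} related Cauchy data to asymptotic data for a large class of cosmological systems. The renormalization of $h$ and the exact shift by half a derivative were found on de Sitter space in \cite{Clin}, where they are explained by Bessel asymptotics. Li \cite{Li} obtained related results on Kasner spacetimes. In \cite{Cnon}, Theorems~\ref{thm1} and~\ref{thm2} supply the top order bounds for the nonlinear scattering map. More recently, Leimbacher \cite{Leimbacher} established the correspondence between solutions and scattering data in all dimensions $n\geq3$, for smooth data and without sharp Sobolev bounds.

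The only earlier proof of the two theorems that we know is that of \cite{Csys}, which takes its top order estimate for the singular component from \cite[Section~7]{Cnon}. It applies the geometric Littlewood--Paley projections of \cite{KR} to the equations and estimates each piece in two time regimes. The forward direction requires the construction of auxiliary singular solutions and several layers of lower order estimates. The backward direction produces a top order bulk term of the wrong sign, which is handled by a refined Poincar\'e inequality and two Gronwall arguments across frequencies. None of these steps occurs below, and we use no estimate from \cite{Csys,Cnon,KR}.

Our ingredients are classical. Hankel functions give exact representations for constant coefficient wave equations with scale-invariant damping, as in Wirth \cite{Wirth}. For a single oscillator, the squared modulus of the Wronskian with a complex solution is the Ermakov--Lewis invariant \cite{Lewis}. Resolvent integrals and quadratic estimates, as in Lemma~\ref{lem:time}, are standard in operator theory \cite{Kato,McIntosh}. The subtraction in Section~\ref{sec:H1} is an explicit substitute for the splitting into singular and regular components in \cite{Clin,Csys}. What we add is the observation that the Wronskian, once its phase is removed, tolerates a time-dependent Laplacian.

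\subsection{Outline of the proof}

\subsubsection{A toy problem with one frequency}
Let $u$ be a real solution of $u''+\tau^{-1}u'+\lambda^2u=f$, and put $t=\tau\lambda$. With suitably normalized Hankel functions $\Hk_0,\Hk_1$, the quantity
\[z=te^{-it}\big(\Hk_0(t)u'+\lambda\Hk_1(t)u\big)\qquad\text{satisfies}\qquad z'+i\lambda z=te^{-it}\Hk_0(t)f.\]
Thus $|z|$ is constant when $f=0$. For $t\geq1$ we have $|z|^2\sim t(|u'|^2+\lambda^2|u|^2)$, which accounts for the half derivative. If $u\approx2\Ob\log\tau+h$ near $\tau=0$, then $|z(0)|^2\sim\lambda^2(|\Ob|^2+|h-2\Ob\log\lambda|^2)$, which accounts for the renormalization.

\subsubsection{The time-dependent Laplacian}
We replace $\lambda$ by the operator $\Lambda=(1-4\Delta)^{1/2}$ of $S_\tau$. The factor $e^{-it}$ has no effect on $|z|$, but it removes the oscillation from the coefficients of $u'$ and $u$. They become holomorphic symbols in $\lambda$ of orders $1/2$ and $3/2$, uniformly in $\tau$. Lemma~\ref{lem:time} shows that the variation of the metric changes such an operator at rate $O(\tau)$, without raising its order. The resulting error is bounded by the energy itself, so Gronwall's inequality applies in either direction.

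\subsubsection{The proofs of Theorems \ref{thm1} and \ref{thm2}}
The Hankel energy gives the fractional estimates for the first system and all the estimates for $\Phi_0$, $\Ob$ and $\hh$ in the second. The remaining bounds come from the ordinary energy inequality. For the first system we apply it forward, after subtracting an explicit logarithmic profile. For the second system we apply it backward to the regular quantities.

\subsection{Outline of the paper}
Section~\ref{sec:calculus} contains three lemmas on functions of $\Lambda$ and the ordinary energy inequality. Section~\ref{sec:first} introduces the Hankel energy and proves Theorem~\ref{thm1}. Section~\ref{sec:second} proves Theorem~\ref{thm2}.

\section{Functional Calculus on the Spheres}\label{sec:calculus}

\textbf{Notation.} The constants in $\lesssim$ and $\sim$ may depend on $M$, $C_0$ and the fixed structure of the problem: $n$, $I$, the tensor types, the contractions in \eqref{eq0}--\eqref{eqi}, and the symbol $\rho$ below. Any further dependence is stated. A tensor may be a finite list of tensors, on which functions of the Laplacian act componentwise.

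For $0\leq\tau\leq1$ and $s\in\mathbb{R}$ we define on $S_\tau$
\[A=1-4\Delta,\qquad\Lambda=A^{1/2},\qquad\|w\|_s=\|\Lambda^sw\|_{L^2},\qquad\|w\|=\|w\|_0.\]
The operator $A\geq1$ is self-adjoint and has an orthonormal basis of real eigentensors. We write $\Lambda_0$ for $\Lambda$ at $\tau=0$. By \eqref{background} and the $H^2$ elliptic estimate,
\begin{equation}\label{integer}
\|w\|_k\sim\|w\|_{H^k(S_\tau)}\sim\|w\|_{H^k(S_0)},\qquad k=0,1,2.
\end{equation}
The Sobolev embedding $H^{n/2+1}\subset L^\infty$ also holds uniformly in $\tau$. As $N$ is large, we have $M>n$ and $\|\chi\|_{C^4}+\|\nt\chi\|_{C^0}\lesssim1$. The variation formulas for the connection and the volume form give
\begin{equation}\label{variation}
[\nt,\nabla]w=\tau(\chi*\nabla w+\nabla\chi*w),\qquad
\frac{d}{d\tau}\|w\|^2=2\Re\langle\nt w,w\rangle+O(\tau\|w\|^2).
\end{equation}

\subsection{Bounds for Sobolev norms}\label{sec:sobolev}

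If $T$ is a differential operator on $S_\tau$ of order $d\in\{1,2\}$ whose coefficients are $O(1)$ in $C^2$, then
\begin{equation}\label{mapping}
\|Tw\|_{s-d}\lesssim\|w\|_s,\qquad0\leq s\leq2.
\end{equation}
Indeed, the case $s=2$ follows from \eqref{integer}, the case $s=0$ is dual to $\|T^*v\|\lesssim\|v\|_d$, and the others follow by interpolation. We also need the product estimate
\begin{equation}\label{product}
\|\nabla^jf*\nabla^kw\|\lesssim\|f\|_{H^K}\|w\|_{H^{j+k}},\qquad j+k\leq K,\quad K\in\{M,M+1\}.
\end{equation}
If $j+n/2<K$, it follows by placing the first factor in $L^\infty$. Otherwise $j>n/2$, and we place the second factor in $L^\infty$.

We now recall the definitions used in the theorems. Following \cite{KR,Csys}, let
\[P_k=\int_0^\infty4^k\rho(4^kr)e^{r\Delta}dr,\qquad k\in\mathbb{Z}.\]
The fixed real symbol $\rho$ is smooth and rapidly decaying on $[0,\infty)$ and has vanishing moments, of which we need only $\int\rho=0$. In particular every $P_k$ annihilates $\ker\Delta$. The symbol is normalized so that $\sum_kP_k^2$ is the identity on $(\ker\Delta)^\perp$. One then sets
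\[\log\nabla=\sum_{k\geq0}(\log2^k)P_k^2,\qquad\|w\|_{H^{1/2}}^2=\|w\|^2+\sum_{k\geq0}2^k\|P_kw\|^2,\]
and $\|w\|_{H^{j+1/2}}^2=\|w\|_{H^j}^2+\|\nabla^jw\|_{H^{1/2}}^2$ for integers $j\geq1$. The next lemma translates these definitions, after which the $P_k$ play no further role.

\begin{lemma}\label{lem:norms}
The operator $\log\nabla-\log\Lambda$ is a bounded function of $\Lambda$. Moreover, for $s\in\{\frac12,1,\frac32\}$,
\begin{equation}\label{norms}
\|w\|_{H^s}\sim\|w\|_s,\qquad\|w\|_{H^{M+s}}^2\sim\sum_{m=0}^M\|\nabla^mw\|_s^2.
\end{equation}
\end{lemma}
\begin{proof}
The Laplace transform of $\rho$ satisfies $|\hat\rho(\mu)|\lesssim\min(\mu,\mu^{-1})$. On an eigenspace where $-\Delta=4^x$, the operator $P_k^2$ is therefore multiplication by a number $p_k=\hat\rho(4^{x-k})^2\lesssim16^{-|k-x|}$, and $\sum_kp_k=1$. Write $x_+=\max(x,0)$, so that $\Lambda\sim2^{x_+}$ on this eigenspace. Since $|k_+-x_+|\leq|k-x|$,
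\[\sum_{k\geq0}kp_k=\sum_{k\in\mathbb{Z}}k_+p_k=x_++O(1),\qquad
1+\sum_{k\geq0}2^kp_k\sim\sum_{k\in\mathbb{Z}}2^{k_+}p_k\sim2^{x_+},\]
where the last lower bound follows from the first formula by Jensen's inequality. On $\ker\Delta$ we have $P_k=0$ and $\Lambda=1$. This proves the first assertion and $\|w\|_{H^{1/2}}\sim\|w\|_{1/2}$.

By \eqref{mapping} we have $\|\nabla w\|_{1/2}+\|\nabla\Lambda w\|_{-1/2}\lesssim\|w\|_{3/2}$. Hence $\|w\|_{H^{3/2}}\lesssim\|w\|_{3/2}$, and the reverse inequality follows from
\[\|w\|_{3/2}^2=\|w\|_{1/2}^2+4\langle\nabla w,\nabla\Lambda w\rangle\lesssim\big(\|w\|_{1/2}+\|\nabla w\|_{1/2}\big)\|w\|_{3/2}.\]
The second equivalence in \eqref{norms} follows from the first and the definitions.
\end{proof}

\subsection{Bounds for the time derivative}

Let $\Sigma=\{\lambda\in\mathbb{C}:|\arg\lambda|<\pi/4,\ |\lambda|>1/2\}$.

\begin{lemma}\label{lem:time}
Fix $0\leq s<2$. Let $\phi(\tau,\lambda)$ be $C^1$ on $(0,1]\times\Sigma$ and holomorphic in $\lambda$, with $|\phi|+\tau|\partial_\tau\phi|\lesssim|\lambda|^s$. For every smooth horizontal tensor $w$, we have $\phi(\tau,\Lambda)w\in C^1((0,1];L^2)$ and
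\begin{equation}\label{time}
\big\|\nt\big(\phi(\tau,\Lambda)w\big)-\phi(\tau,\Lambda)\nt w-(\partial_\tau\phi)(\tau,\Lambda)w\big\|\lesssim\tau\|w\|_s.
\end{equation}
If $\phi$ does not depend on $\tau$, then $\phi(\Lambda)\to\phi(\Lambda_0)$ in norm as operators $H^2\to L^2$ when $\tau\to0$.
\end{lemma}
\begin{proof}
The family $A:H^2\to L^2$ is continuous on $[0,1]$ and $C^1$ on $(0,1]$. Put $\dot A=[\nt,A]$. By \eqref{variation}, $\dot Aw=\tau(\chi*\nabla^2w+\nabla\chi*\nabla w+\nabla^2\chi*w)$, so \eqref{mapping} gives
\begin{equation}\label{Adot}
\|\dot Aw\|_{r-2}\lesssim\tau\|w\|_r,\qquad0\leq r\leq2.
\end{equation}
Let $\Gamma$ be the line $\Re\zeta=1/2$, oriented downward, and let $R_\zeta=(\zeta-A)^{-1}$. Cauchy's formula on each eigenspace gives
\begin{equation}\label{cauchy}
\phi(\tau,\Lambda)=\frac{1}{2\pi i}\int_\Gamma\phi(\tau,\sqrt\zeta)\,(R_\zeta-\zeta^{-1})\,d\zeta.
\end{equation}
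For $\zeta\in\Gamma$ and $\mu\geq1$ we have $|\zeta-\mu|\sim|\zeta|+\mu$. Consequently, both $R_\zeta-\zeta^{-1}=\zeta^{-1}R_\zeta A$ and $[\nt,R_\zeta]=R_\zeta\dot AR_\zeta$ have norm $O(|\zeta|^{-2})$ from $H^2$ to $L^2$. Since $s<2$, dominated convergence proves the last assertion and allows us to differentiate \eqref{cauchy} under the integral. The tensor to be estimated in \eqref{time} is thus
\[Ew=\frac{1}{2\pi i}\int_\Gamma\phi(\tau,\sqrt\zeta)\,R_\zeta\dot AR_\zeta w\,d\zeta.\]

For $\mu\geq1$ we have $\int_\Gamma|\zeta|^{s/2}|\zeta-\mu|^{-2}|d\zeta|\lesssim\mu^{s/2-1}$. Expanding in eigentensors, we obtain for every $r$
\begin{equation}\label{square}
\int_\Gamma|\zeta|^{s/2}\|R_\zeta w\|_r^2\,|d\zeta|\lesssim\|w\|_{r+s/2-1}^2.
\end{equation}
Now let $v\in L^2$. By \eqref{Adot} with $r=1+s/2$, the Cauchy--Schwarz inequality and \eqref{square},
\[|\langle Ew,v\rangle|\lesssim\tau\int_\Gamma|\zeta|^{s/2}\|R_\zeta w\|_{1+s/2}\|R_{\bar\zeta}v\|_{1-s/2}\,|d\zeta|\lesssim\tau\|w\|_s\|v\|.\qedhere\]
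\end{proof}

From now on we write
\[W_\pm=\nt^2\pm\frac1\tau\nt+A,\qquad e_s[v]=\|\nt v\|_s^2+\|v\|_{s+1}^2.\]
The letter $B$ denotes any operator of the form $Bv=v+\psi\nabla v$, which may couple the components of $v$. By \eqref{mapping}, $\|Bv\|_s\lesssim\|v\|_{s+1}$ for $s\in\{0,\frac12\}$.

\begin{corollary}\label{cor:energy}
Let $s\in\{0,\frac12\}$, and let $v$ be a smooth real solution of $W_\pm v=Bv+F$. Then, with $C\lesssim1$,
\[\pm\frac{d}{d\tau}e_s[v]+\frac1\tau\|\nt v\|_s^2\leq Ce_s[v]+\tau\|F\|_s^2.\]
\end{corollary}
\begin{proof}
We apply \eqref{variation} and Lemma~\ref{lem:time} with the symbols $\lambda^s$ and $\lambda^{s+1}$, and then use the equation:
\begin{align*}
\frac{d}{d\tau}e_s[v]&=2\big\langle\Lambda^s(\nt^2v+Av),\Lambda^s\nt v\big\rangle+O(\tau e_s[v])\\
&=\mp\frac2\tau\|\nt v\|_s^2+2\langle\Lambda^sF,\Lambda^s\nt v\rangle+O(e_s[v]).
\end{align*}
The term containing $F$ is at most $\tau\|F\|_s^2+\tau^{-1}\|\nt v\|_s^2$ in absolute value.
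\end{proof}

\subsection{Bounds for the logarithm}

Our estimates for $\nabla^m\Phi_0$ will involve the tensors
\[h_m=\nabla^mh-2(\log\Lambda_0)\nabla^m\Ob\]
on $S_0$. Comparing them with $\nabla^m\hh$ is the only step that requires high derivatives of the curvature.

\begin{lemma}\label{lem:log}
For $0\leq m\leq M$ we have $\|\nabla^m\hh-h_m\|_1\leq C\big(M,\|\Riem(\gs_0)\|_{H^M}\big)\|\Ob\|_{H^{M+1}}$.
\end{lemma}
\begin{proof}
We work on $S_0$ and let constants depend on $\|\Riem(\gs_0)\|_{H^M}$. The Ricci identity gives $[A,\nabla^m]w=\sum_{j+k=m}\nabla^j\Riem*\nabla^kw$, so by \eqref{product},
\begin{equation}\label{ricci}
\|[A,\nabla^m]w\|\lesssim\|w\|_{H^m},\qquad m\leq M.
\end{equation}
Applying \eqref{integer} to $\nabla^jw$ for $j\leq m$, we deduce $\|w\|_{H^{m+2}}\sim\|Aw\|_{H^m}+\|w\|_{H^m}$. By induction, $\|w\|_{H^k}\sim\|w\|_k$ for all integers $0\leq k\leq M+2$. Now write
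\[\nabla^m\hh-h_m=2\nabla^m(\log\Lambda-\log\nabla)\Ob+[\log A,\nabla^m]\Ob.\]
By Lemma~\ref{lem:norms}, $\log\Lambda-\log\nabla$ is bounded for the norm $\|\cdot\|_{m+1}$, and hence on $H^{m+1}$. This controls the first term. For the second, the formula $\log A=\int_0^\infty\big((1+r)^{-1}-(A+r)^{-1}\big)dr$ and \eqref{ricci} give
\[\big\|[\log A,\nabla^m]\Ob\big\|_1\leq\int_0^\infty\big\|(A+r)^{-1}[A,\nabla^m](A+r)^{-1}\Ob\big\|_1dr\lesssim\|\Ob\|_m\int_0^\infty\frac{dr}{(1+r)^{3/2}}.\qedhere\]
\end{proof}

\section{The First Model System}\label{sec:first}

We prove two estimates for the equation
\begin{equation}\label{model}
W_+u=Bu+F,
\end{equation}
and then deduce Theorem~\ref{thm1}. We say that a smooth real horizontal tensor $u$ has \emph{data} $(a,b)$ if
\begin{equation}\label{data}
u=a\log\tau+b+O(\tau^2|\log\tau|^2),\qquad\nt u=a/\tau+O(\tau|\log\tau|^2)\qquad\text{in }C^\infty(S^n)
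\end{equation}
as $\tau\to0$. In that case we set
\[\bb=b-(\log\Lambda_0)a.\]
Norms of $a$ and $\bb$ are taken on $S_0$. The constants in remainders such as those in \eqref{data} may depend on $u$, since they are used only to compute limits.

Because $\chi$ is bounded in every $C^k$, we have $\gs-\gs_0=O(\tau^2)$ in $C^\infty(S^n)$, and the coefficients of $[\nt,\nabla^m]$ are $O(\tau)$ in $C^\infty(S^n)$. So for either model system, $\nabla^m\Phi_0$ has data $(2\nabla^m\Ob,\nabla^mh)$, for which $\bb=h_m$. For $i\geq1$, the tensor $\nabla^m\Phi_i$ has data $(0,\nabla^m\Phi_i^0)$.

\subsection{Subtraction of the singular profile}\label{sec:H1}

Using the fixed operator $\Lambda_0$, we define
\[y(\tau)=\kappa(\tau\Lambda_0)a,\qquad\kappa(t)=\log t-\tfrac12\log(1+t^2).\]
Since $|\kappa(t)|=\frac12\log(1+t^{-2})$ is decreasing and $\Lambda_0\geq1$, \eqref{integer} gives
\begin{equation}\label{ybound}
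\|y(\tau)\|_1\lesssim(1+|\log\tau|)\|a\|_1.
\end{equation}

\begin{proposition}\label{prop:H1}
If $u$ solves \eqref{model} and has data $(a,b)$, then for $0<\tau\leq1$,
\[e_0[u-y](\tau)\lesssim\|a\|_1^2+\|\bb\|_1^2+\int_0^\tau\tau'\|F\|^2d\tau'.\]
\end{proposition}
\begin{proof}
We have
\[t\kappa'=\frac1{1+t^2},\qquad\kappa''+\frac{\kappa'}t=-\frac2{(1+t^2)^2},\qquad|\kappa|\geq\frac1{2(1+t^2)}.\]
Let $G=W_+y-By$. Expanding $\nt=\partial_\tau+\tau\chi*$, and then using \eqref{integer} and these formulas, we get
\[\|G\|\lesssim\big\|\partial_\tau^2y+\tau^{-1}\partial_\tau y\big\|+\|\tau\partial_\tau y\|+\|y\|_{H^2}\lesssim\|\Lambda_0^2\kappa(\tau\Lambda_0)a\|_{L^2(S_0)}.\]
For each eigenvalue $\lambda$ of $\Lambda_0$,
\[\int_0^1\tau\lambda^4\kappa(\tau\lambda)^2d\tau\leq\lambda^2\int_0^\infty t\kappa(t)^2dt\lesssim\lambda^2.\]
Hence $\int_0^1\tau\|G\|^2d\tau\lesssim\|a\|_1^2$.

The difference $v=u-y$ solves $W_+v=Bv+F-G$. As $a$ is smooth, $y$ has data $(a,(\log\Lambda_0)a)$. Thus $v$ has data $(0,\bb)$, and $e_0[v]\to\|\bb\|_1^2$ as $\tau\to0$. The claim follows from Corollary~\ref{cor:energy} with $s=0$ and Gronwall's inequality.
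\end{proof}

\subsection{Top order estimates: the Hankel energy}\label{sec:hankel}

For $\nu=0,1$ let $\Hk_\nu=\frac{i\pi}2(J_\nu+iY_\nu)$, a multiple of the Hankel function of the first kind. These functions are holomorphic in $\Re t>0$, where they have the following classical properties \cite[\S\S10.5, 10.6, 10.8, 10.17]{NIST}:
\begin{gather}
\Hk_0'=-\Hk_1,\qquad(t\Hk_1)'=t\Hk_0,\qquad\Im\big(\Hk_0\overline{\Hk_1}\big)=\frac\pi{2t}\ \text{ for real }t,\label{H-id}\\
\Hk_0(t)=-\log t-c+O(|t|),\qquad t\Hk_1(t)=1+O(|t|)\qquad\text{for }|t|\leq1,\label{H-small}\\
|e^{-it}\Hk_\nu(t)|\lesssim|t|^{-1/2}\qquad\text{for }|t|\geq1.\label{H-large}
\end{gather}
Here $c=\gamma-\log2-i\pi/2$, and $\gamma$ is Euler's constant. We set
\[\alpha(t)=te^{-it}\Hk_0(t),\qquad\beta(t)=te^{-it}\Hk_1(t).\]
Then, throughout $\Re t>0$,
\begin{gather}
\alpha'=-i\alpha+\alpha/t-\beta,\qquad\beta'=-i\beta+\alpha,\label{ab-ode}\\
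|\alpha(t)|\lesssim|t|^{1/2},\qquad|\beta(t)|\lesssim(1+|t|)^{1/2}.\label{ab-bound}
\end{gather}
The \emph{Hankel energy} of a real tensor $u$ is $\|Z[u]\|^2$, where
\[Z[u]=\alpha(\tau\Lambda)\nt u+\Lambda\beta(\tau\Lambda)u.\]

\begin{proposition}\label{prop:hankel}
Let $u$ be a smooth real horizontal tensor, and let $Z=Z[u]$.
\begin{enumerate}
\item For $0<\tau\leq1$,
\begin{gather}
\tau\|u\|_{3/2}^2+\tau^2\|\nt u\|_{1/2}^2\lesssim\|Z\|^2\lesssim e_{1/2}[u],\label{coercive}\\
\tau\|\nt u\|_{1/2}^2\lesssim\|Z\|^2+\|\nt u\|^2.\label{coercive2}
\end{gather}
\item If $u$ solves \eqref{model}, then
\begin{equation}\label{conserved}
\Big|\frac{d}{d\tau}\|Z\|^2\Big|\lesssim\|Z\|^2+\tau\|F\|_{1/2}^2.
\end{equation}
\item If $u$ has data $(a,b)$, then
\begin{equation}\label{limit}
\lim_{\tau\to0}\|Z\|^2=\|\bb-ca\|_1^2\sim\|a\|_1^2+\|\bb\|_1^2.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
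\textbf{Coercivity.} Fix $\tau$ and a real orthonormal eigenbasis of $\Lambda$. Let $p$, $q$, $z$ be the coefficients of $\nt u$, $\Lambda u$, $Z$ along a basis element with eigenvalue $\lambda$, and put $t=\tau\lambda$. Then $z=\alpha(t)p+\beta(t)q$ with $p$ and $q$ real. By \eqref{H-id} we have $\Im(\alpha\bar\beta)=\pi t/2$, so
\[\tfrac\pi2tp=\Im(z\bar\beta),\qquad\tfrac\pi2tq=-\Im(z\bar\alpha).\]
Together with \eqref{ab-bound}, this yields
\[tq^2+\frac{t^2}{1+t}p^2\lesssim|z|^2\lesssim(1+t)(p^2+q^2).\]
We sum over the basis. The inequality $1+t\leq2\lambda$ gives \eqref{coercive}, and $t\leq1+t^2/(1+t)$ gives \eqref{coercive2}.

\medskip\noindent\textbf{Almost conservation.} By Cauchy's estimates on discs of radius $|t|/2$, the bounds \eqref{ab-bound} also hold for $t\alpha'$ and $t\beta'$ when $|\arg t|<\pi/4$. Lemma~\ref{lem:time} therefore applies to $\alpha(\tau\lambda)$ with $s=1/2$ and to $\lambda\beta(\tau\lambda)$ with $s=3/2$. Evaluating all symbols at $\tau\Lambda$ and using \eqref{ab-ode}, we find
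\begin{align*}
\nt Z&=\alpha\nt^2u+\Lambda(\alpha'+\beta)\nt u+\Lambda^2\beta'u+\mathcal{R}\\
&=-i\Lambda Z+\alpha W_+u+\mathcal{R}.
\end{align*}
By \eqref{time}, \eqref{ab-bound} and \eqref{coercive},
\begin{gather*}
\|\mathcal{R}\|\lesssim\tau\|\nt u\|_{1/2}+\tau\|u\|_{3/2}\lesssim\|Z\|,\\
\|\alpha W_+u\|\lesssim\tau^{1/2}\|Bu+F\|_{1/2}\lesssim\tau^{1/2}\|u\|_{3/2}+\tau^{1/2}\|F\|_{1/2}\lesssim\|Z\|+\tau^{1/2}\|F\|_{1/2}.
\end{gather*}
Since $\Re\langle i\Lambda Z,Z\rangle=0$, \eqref{conserved} follows from \eqref{variation}.

\medskip\noindent\textbf{The limit at $\mathcal{I}^-$.} By \eqref{H-large}, the formulas \eqref{H-small} remain true for all real $t>0$. Hence, in $L^2$,
\begin{align*}
e^{i\tau\Lambda}Z&=\Lambda\big(\Hk_0(\tau\Lambda)\,\tau\nt u+\tau\Lambda\Hk_1(\tau\Lambda)u\big)\\
&=\Lambda\big(u-\tau\log\tau\,\nt u\big)-\Lambda(\log\Lambda+c)\,\tau\nt u+O\big(\tau\|u\|_2+\tau\|\tau\nt u\|_2\big).
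\end{align*}
By \eqref{data}, the remainder tends to zero, while $u-\tau\log\tau\,\nt u\to b$ and $\tau\nt u\to a$ in $H^2$. The last assertion of Lemma~\ref{lem:time}, for the symbols $\lambda$ and $\lambda\log\lambda$, now shows that $e^{i\tau\Lambda}Z\to\Lambda_0(\bb-ca)$. This proves \eqref{limit}, because $e^{i\tau\Lambda}$ is unitary and
\[\|\bb-ca\|_1^2=\|\bb-(\Re c)a\|_1^2+\tfrac{\pi^2}4\|a\|_1^2.\qedhere\]
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

Here constants may also depend on $C_1$. For each $m\leq M$, the list $u_m=(\nabla^m\Phi_0,\ldots,\nabla^m\Phi_I)$ solves \eqref{model} with $F=(F_m^0,\ldots,F_m^I)$, and its data satisfy
\[a=(2\nabla^m\Ob,0,\ldots,0),\qquad\bb=(h_m,\nabla^m\Phi_1^0,\ldots,\nabla^m\Phi_I^0).\]
By Lemma~\ref{lem:log}, $\|a\|_1^2+\|\bb\|_1^2\lesssim\mathcal{D}_I$. Only the zeroth component of the profile $y$ is nonzero. Proposition~\ref{prop:H1} and \eqref{ybound} therefore give
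\begin{align}
\|\nt\nabla^m\Phi_i\|^2+\|\nabla^m\Phi_i\|_1^2&\lesssim\mathcal{D}_I+\mathcal{F}_I(\tau),\qquad1\leq i\leq I,\label{I-regular}\\
\|\nabla^m\Phi_0\|_1^2&\lesssim\mathcal{D}_I+\mathcal{F}_I(\tau)+|\log\tau|^2\|\Ob\|_{H^{M+1}}^2.\notag
\end{align}
Summing over $m$ proves \eqref{I-log} and bounds the terms $\|\Phi_i\|_{H^{M+1}}^2$ in $\mathcal{E}_I$.

Next, we apply Gronwall's inequality to \eqref{conserved} for $u_M$, starting from \eqref{limit}. We obtain
\[\sum_{i=0}^I\|Z[\nabla^M\Phi_i]\|^2=\|Z[u_M]\|^2\lesssim\mathcal{D}_I+\mathcal{F}_I(\tau).\]
For $i\geq1$, the term $\tau\|\nt\nabla^M\Phi_i\|_{H^{1/2}}^2$ is now controlled by \eqref{coercive2}, \eqref{I-regular} and \eqref{norms}. All the other terms of $\mathcal{E}_I$ are controlled by \eqref{coercive} and \eqref{norms}. This proves \eqref{I-main}.\qed

\section{The Second Model System}\label{sec:second}

We now prove Theorem~\ref{thm2}, allowing constants to depend on $C_2$. Iterating \eqref{variation} gives $[\nt,\nabla^m]w=\tau\sum_{j+k=m}\nabla^j\chi*\nabla^kw$. On $S_1$, \eqref{product} with $K=M+1$ then yields $\|[\nt,\nabla^m]w\|_{H^1}\lesssim\|w\|_{H^{M+1}}$ for $m\leq M$. By \eqref{norms},
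\begin{equation}\label{cauchydata}
\sum_{i=0}^I\sum_{m=0}^Me_{1/2}[\nabla^m\Phi_i](1)\lesssim\mathcal{D}_{II}.
\end{equation}
We abbreviate $Q(\tau)=\mathcal{D}_{II}+\mathcal{F}_{II}(\tau)$, which is nonincreasing in $\tau$.

\subsection{Estimates for the regular quantities}

When $\sigma=2$, the equations \eqref{eqi} do not contain $\Phi_0$. The list $v_m=(\nabla^m\Phi_1,\ldots,\nabla^m\Phi_I)$ thus solves $W_-v_m=Bv_m+(F_m^1,\ldots,F_m^I)$. Corollary~\ref{cor:energy} with $s=1/2$, Gronwall's inequality from $\tau=1$, and \eqref{cauchydata} give
\begin{equation}\label{II-regular}
\mathcal{E}_{II}^{\mathrm{reg}}(\tau)\sim\sum_{m=0}^M\Big(e_{1/2}[v_m](\tau)+\int_\tau^1\|\nt v_m\|_{1/2}^2\frac{d\tau'}{\tau'}\Big)\lesssim Q(\tau).
\end{equation}

\subsection{Estimates for the singular quantity}

By \eqref{eq0}, the tensor $\nabla^m\Phi_0$ solves \eqref{model} with $F=F_m^0+\psi\nabla v_m$. From \eqref{mapping} and \eqref{II-regular} we get $\int_\tau^1\tau'\|F\|_{1/2}^2d\tau'\lesssim Q(\tau)$. At $\tau=1$, \eqref{coercive} and \eqref{cauchydata} give $\|Z[\nabla^m\Phi_0]\|^2\lesssim\mathcal{D}_{II}$. Applying Gronwall's inequality to \eqref{conserved}, this time from $\tau=1$, we obtain
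\begin{equation}\label{II-Z}
\sum_{m=0}^M\|Z[\nabla^m\Phi_0]\|^2\lesssim Q(\tau).
\end{equation}
By \eqref{coercive} and \eqref{norms}, it follows that
\[\tau\|\Phi_0\|_{H^{M+3/2}}^2+\sum_{m=0}^M\tau^2\|\nt\nabla^m\Phi_0\|_{H^{1/2}}^2\lesssim Q(\tau).\]
This bounds every term of $\mathcal{E}_{II}^{\mathrm{sing}}$, including the integral, since $Q$ is nonincreasing. Together with \eqref{II-regular}, it proves \eqref{II-main}.

\subsection{Estimates for the asymptotic quantities}

We let $\tau\to0$ in \eqref{II-regular} and \eqref{II-Z}. By \eqref{limit},
\[\sum_{i=1}^I\|\Phi_i^0\|_{H^{M+1}}^2+\sum_{m=0}^M\big(\|\nabla^m\Ob\|_1^2+\|h_m\|_1^2\big)\lesssim Q(0).\]
This contains \eqref{II-O}. Finally, Lemma~\ref{lem:log} gives
\[\|\hh\|_{H^{M+1}}^2\lesssim\sum_{m=0}^M\|h_m\|_1^2+C\big(M,\|\Riem(\gs_0)\|_{H^M}\big)\|\Ob\|_{H^{M+1}}^2,\]
and \eqref{II-h} follows. The proof of Theorem~\ref{thm2} is complete.\qed

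\begin{thebibliography}{OLBC10}

\bibitem[Cic23]{Clin} S.~Cicortas, \emph{Scattering for the wave equation on de Sitter space in all even spatial dimensions}, arXiv:2309.07342.

\bibitem[Cic24a]{Cnon} S.~Cicortas, \emph{Nonlinear scattering theory for asymptotically de Sitter vacuum solutions in all even spatial dimensions}, arXiv:2410.01558.

\bibitem[Cic24b]{Csys} S.~Cicortas, \emph{Systems of wave equations on asymptotically de Sitter vacuum spacetimes in all even spatial dimensions}, arXiv:2411.16655.

\bibitem[FG12]{FG} C.~Fefferman and C.~R.~Graham, \emph{The ambient metric}, Annals of Mathematics Studies 178, Princeton University Press, 2012.

\bibitem[Hin24]{Hintz} P.~Hintz, \emph{Asymptotically de Sitter metrics from scattering data in all dimensions}, Philos. Trans. Roy. Soc. A \textbf{382} (2024).

\bibitem[Kat61]{Kato} T.~Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961), 246--274.

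\bibitem[KR06]{KR} S.~Klainerman and I.~Rodnianski, \emph{A geometric approach to the Littlewood--Paley theory}, Geom. Funct. Anal. \textbf{16} (2006), 126--163.

\bibitem[Lei26]{Leimbacher} M.~Leimbacher, \emph{Stability of de Sitter space and expansion at the conformal boundary}, arXiv:2605.03481.

\bibitem[Lew67]{Lewis} H.~R.~Lewis, Jr., \emph{Classical and quantum systems with time-dependent harmonic-oscillator-type Hamiltonians}, Phys. Rev. Lett. \textbf{18} (1967), 510--512.

\bibitem[Li24]{Li} W.~Li, \emph{Scattering towards the singularity for the wave equation and the linearized Einstein--scalar field system in Kasner spacetimes}, arXiv:2401.08437.

\bibitem[McI86]{McIntosh} A.~McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem[OLBC10]{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

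\bibitem[Rin20]{Ringstrom} H.~Ringstr\"om, \emph{Linear systems of wave equations on cosmological backgrounds with convergent asymptotics}, Ast\'erisque \textbf{420} (2020).

\bibitem[RSR18]{RSR} I.~Rodnianski and Y.~Shlapentokh-Rothman, \emph{The asymptotically self-similar regime for the Einstein vacuum equations}, Geom. Funct. Anal. \textbf{28} (2018), 755--878.

\bibitem[Vas10]{Vasy} A.~Vasy, \emph{The wave equation on asymptotically de Sitter-like spaces}, Adv. Math. \textbf{223} (2010), 49--97.

\bibitem[Wir04]{Wirth} J.~Wirth, \emph{Solution representations for a wave equation with weak dissipation}, Math. Methods Appl. Sci. \textbf{27} (2004), 101--124.

\end{thebibliography}
\end{document}
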